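\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,latexsym,enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{stw}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{uw}[tw]{Remark}
\numberwithin{equation}{section}

\newcommand{\BL}{\mathbb{L}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DM}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\intt}{\int_t^T}
\newcommand{\into}{\int_0^T}
\newcommand{\intot}{\int_0^t}

\begin{document}

\title{A short proof of existence and penalization for BSDEs with
monotone generator and two irregular barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}
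\maketitle

\begin{abstract}
Klimsiak proved that a BSDE with monotone generator, $\BL^p$ data,
$p\ge1$, and two measurable reflecting barriers has an $\BL^p$
solution exactly when a generalized Mokobodzki condition holds, and
that three penalization schemes converge to this solution. We give a
short proof, based on Tanaka's formula and on a single passage to the
limit which serves for equations with zero, one and two barriers. We
also show that the convergence of the martingale integrands, stated
originally as almost everywhere convergence, has to be understood as
convergence in measure.
\end{abstract}

\noindent{\em Key words:} reflected BSDE, Mokobodzki condition,
penalization, Tanaka's formula.

\section{Introduction}

Backward stochastic differential equations (BSDEs) reflected at one
continuous barrier go back to \cite{EKPPQ}. Equations with two
continuous barriers appeared in \cite{CK}, in connection with Dynkin
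games. Peng and Xu \cite{PX} found a formulation which requires no
regularity of the paths of the barriers, and solved it for Lipschitz
generators and square-integrable data.

Let $\{\FF_t\}$ be the augmented filtration of a $d$-dimensional
Brownian motion $B$. The data of the problem are an $\FF_T$-measurable
variable $\xi$, a generator $f(t,y,z)$ which is progressively
measurable for fixed $(y,z)\in\BR\times\BR^d$, an adapted c\`adl\`ag
process $V$ of finite variation with $V_0=0$, and progressively
measurable barriers $L\le U$. A solution of RBSDE$(\xi,f+dV,L,U)$ is an
adapted triple $(Y,Z,R)$, with $R$ c\`adl\`ag of finite variation and
$R_0=0$, such that
\begin{equation}\label{eq.rbsde}
\left\{\begin{array}{l}
Y_t=\xi+\intt f(s,Y_s,Z_s)\,ds+\intt d(V+R)_s-\intt Z_s\,dB_s,
\quad t\in[0,T],\medskip\\
L\le Y\le U\quad dt\otimes P\mbox{-a.e.},\medskip\\
\into(Y_{t-}-\hat L_{t-})\,dR^+_t
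=\into(\check U_{t-}-Y_{t-})\,dR^-_t=0 .
\end{array}\right.
\end{equation}
Here $R=R^+-R^-$ is the Jordan decomposition, and the last line (the
minimality condition) is required for all adapted c\`adl\`ag
$\hat L,\check U$ with $L\le\hat L\le Y\le\check U\le U$ a.e.

Klimsiak \cite{K} treated (\ref{eq.rbsde}) for data in $\BL^p$,
$p\ge1$, and for generators which are Lipschitz in $z$ but only
continuous and monotone in $y$, with no restriction on the rate of
growth. His main result \cite[Theorems 6.5 and 6.6]{K} says that an
$\BL^p$ solution exists if and only if the barriers enclose an $\BL^p$
semimartingale $X$ with $\into|f(t,X_t,0)|\,dt\in\BL^p$. It also says
that the solution is the limit of the equations in which one or both
barriers are replaced by a penalty. The proof uses an It\^o formula for
$|x|^p$, a theory of supersolutions and their Snell envelope
representation, and an extension of Peng's monotonic limit theorem
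\cite{Peng}. Minimality is checked separately at the jumps and between
them. Equations with zero, one and two barriers are treated one after
another, each first for $p>1$ and then for $p=1$.

Later papers vary the setting. Continuous barriers are considered in
\cite{BY,Fan,FQ}. Optional barriers are considered in \cite{KRS} and,
for generators independent of $z$, in \cite{KR1}. In \cite{KRS}
existence is derived from the one-barrier theory through a coupled
system of optimal stopping problems, and penalization again rests on a
monotonic limit theorem. The recent note \cite{KR2} uses the theory of
linear reflected equations to express the Mokobodzki condition in terms
of the barriers.

In this paper we prove Klimsiak's theorem for all $p\ge1$ at once,
without the tools listed above. The only result on BSDEs that we quote
is the solvability of nonreflected equations with bounded generator and
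$V=0$, taken from \cite{BDHPS}. The proof rests on three observations.
\begin{enumerate}
\item Both penalties and the monotone part of $f$ push $Y$ towards $X$.
Hence in Tanaka's formula for $|Y-X|$ all three appear with their
absolute values. This one inequality gives all the a priori estimates.
With the solution itself in place of $X$, it shows that the limits of
the two penalties are $R^+$ and $R^-$.
\item If semimartingales converge in measure and their finite variation
parts have bounded expected variation, then their martingale integrands
converge in measure. Their jumps play no role.
\item The minimality condition, at the jumps as well as between them,
follows from one application of optional sampling.
\end{enumerate}

The ingredients have known sources. The plan of taking two monotone
limits in succession and squeezing the diagonal comes from \cite{PX,K}.
From \cite{K} we also take the truncation of the generator and the use
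of Tanaka's formula for $|Y|$ to bound $\int|f|\,dt$
\cite[Proposition 3.6]{K}, a counterpart of the $L^1$ estimate of
Brezis and Strauss \cite{BS}. Moments are obtained by the
Garsia--Neveu argument \cite[VI.99]{DM}, and comparison for $p=1$ is
reduced to the case $p>1$ as in \cite{BDHPS}. The second observation is
a probabilistic version of the argument of Boccardo and Murat \cite{BM}
for the convergence of gradients; see \cite{BP} for related results on
semimartingales. The third uses the $\varepsilon$-optimal times of the
theory of optimal stopping \cite{EK}.

Our statement differs from that of \cite{K} in one point. There the
whole sequence of penalized integrands $Z^n$ is said to converge
$dt\otimes P$-a.e. We prove convergence in measure, which is what the
argument from \cite{Peng} invoked in \cite{K} gives. We show by an
example that almost everywhere convergence can fail.

Section \ref{sec2} contains three lemmas on semimartingales. Comparison
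and a priori estimates are proved in Section \ref{sec3}, and the
passage to the limit is carried out in Section \ref{sec4}. The main
theorem is in Section \ref{sec5} and the example in Section \ref{sec6}.

\section{Preliminary results}\label{sec2}

The expressions ``a.e.'' and ``in measure'' refer to $\nu=dt\otimes P$
on $[0,T]\times\Omega$. We write $\|\eta\|_r=(E|\eta|^r)^{1/r}$ for
$r>0$. The set of stopping times with values in $[0,T]$ is $\TT$. A
sequence $\{\tau_k\}\subset\TT$ is called stationary if a.s.\
$\tau_k=T$ for all large $k$.

Let $\DM$ be the set of adapted c\`adl\`ag processes. Let $\VV$ (resp.\
$\VV^+$) consist of those which start from $0$ and have finite
variation (resp.\ are increasing). For $W\in\VV$, $|W|_t$ is the
variation on $[0,t]$, and the subsets $\VV^p$, $\VV^{+,p}$ are defined
by $|W|_T\in\BL^p$. We put
\[
Y^*_t=\sup_{s\le t}|Y_s|,\qquad
Q_t(Z)=\Big(\intot|Z_s|^2\,ds\Big)^{1/2},
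\]
and denote by $M$ the set of progressively measurable $\BR^d$-valued
$Z$ with $Q_T(Z)<\infty$. For $p>1$, $\EE^p$ is the set of
$(Y,Z)\in\DM\times M$ with $Y^*_T+Q_T(Z)\in\BL^p$. The set $\EE^1$
consists of the pairs such that $Y$ is of class (D) and
$Y^*_T+Q_T(Z)\in\BL^q$ for all $q\in(0,1)$. The inequality $dS\ge dS'$
means that $S-S'$ is increasing.

We use the Doob and Burkholder--Davis--Gundy (BDG) inequalities, the
Doob--Meyer decomposition, the martingale representation theorem, and
the following classical facts.
\begin{enumerate}
\item[(F1)] (Tanaka--Meyer; \cite[Theorem IV.66]{Pr}.) If $D$ is a
semimartingale, $\varphi$ is convex and $\varphi'$ is its left or its
right derivative, then $d\varphi(D)\ge\varphi'(D_-)\,dD$.
\item[(F2)] (Meyer; \cite[Theorem VI.18]{DM}.) If c\`adl\`ag
supermartingales increase pointwise to a process $S$ such that
$S^*_T<\infty$ and each $S_t$ is integrable, then $S$ is a c\`adl\`ag
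supermartingale.
\item[(F3)] In the Brownian filtration every $S\in\DM$ is predictable,
and therefore locally bounded (see \cite{DM}). That is, there is a
stationary sequence $\{\tau_k\}$ such that each $S^*_{\tau_k}$ is
bounded.
\end{enumerate}

\begin{lm}\label{lm.est}
Let $S\in\DM$ be nonnegative and of class {\rm(D)}. Suppose that
\[
dS\ge d\Lambda-dG-(\mu S+\lambda|\zeta|)\,dt+\zeta\,dB,
\]
where $\Lambda,G\in\VV^+$, $\zeta\in M$ and $\mu,\lambda\ge0$. Put
$\eta=S_T+G_T$.
\begin{enumerate}
\item[\rm(a)] If $\lambda=0$ and $E\eta<\infty$, then for $q\in(0,1)$,
\[
S_t\le e^{\mu T}E(\eta|\FF_t),\qquad E\Lambda_T\le e^{\mu T}E\eta,
\qquad\|S^*_T+Q_T(\zeta)\|_q\le CE\eta .
\]
If $\mu$ is fixed and $\eta$ ranges over a uniformly integrable family,
then so do $\Lambda_T$ and $S_\sigma$, $\sigma\in\TT$.
\item[\rm(b)] If $r>1$ and $S^*_T\in\BL^r$, then
$\|S^*_T+\Lambda_T+Q_T(\zeta)\|_r\le C\|\eta\|_r$.
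\end{enumerate}
The constants depend only on $\mu,\lambda,T$ and the exponent.
\end{lm}
\begin{proof}
Multiplying $S,d\Lambda,dG,\zeta$ by $e^{\mu t}$ we reduce the proof to
the case $\mu=0$. Enlarging $\Lambda$, we may assume that the
hypothesis holds with equality.

Let $\lambda=0$, so that $S+G=S_0+\Lambda+N$ with
$N=\int_0^\cdot\zeta\,dB$. Localizing $N$ and using that $S$ is of
class (D) we get $E(S_0+\Lambda_T)=E\eta$. Hence $N$ is of class (D),
so it is a martingale, and $S_t\le E(\eta|\FF_t)$. Since $S+G\ge0$ and
$N$ is continuous,
\[
\Lambda_T-\Lambda_{t-}\le\eta-(N_T-N_t),\quad t\in[0,T].
\]
Let $c>0$. We take $t=\sigma=\inf\{s:\Lambda_s>c\}\wedge T$ and
integrate over the event $\{\Lambda_T>c\}\in\FF_\sigma$. As
$\Lambda_{\sigma-}\le c$, this gives
\begin{equation}\label{eq.gn}
E(\Lambda_T-c)^+\le E\eta\one_{\{\Lambda_T>c\}}.
\end{equation}
Together with $P(\Lambda_T>c)\le E\eta/c$, this proves the uniform
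integrability of $\Lambda_T$. Integrating (\ref{eq.gn}) against
$r(r-1)c^{r-2}\,dc$ over $(0,k)$ we get
$E(\Lambda_T\wedge k)^r\le rE\eta(\Lambda_T\wedge k)^{r-1}$, so
$\|\Lambda_T\|_r\le r\|\eta\|_r$ by H\"older's inequality. Thus
$N_T=\eta-S_0-\Lambda_T$ satisfies $\|N_T\|_r\le(r+2)\|\eta\|_r$ for
all $r\ge1$. The bounds for $S^*_T$ and $Q_T(\zeta)$ now follow from
BDG and Doob's inequalities, of weak type in (a) and of strong type in
(b), applied to $E(\eta|\FF_t)$ and $N$. This proves (a), and it proves
(b) for $\lambda=0$ with a constant $c_r$ depending only on $r$.

Let $\lambda>0$, and suppose first that $Q_T(\zeta)\in\BL^r$. Choose
$\delta$ with $c_r\lambda\sqrt\delta\le1/2$. On an interval $[s,t]$ of
length at most $\delta$ apply the case just proved, with
$G+\lambda\int_0^\cdot|\zeta|\,du$ in place of $G$. Since
$\int_s^t|\zeta|\,du\le\sqrt\delta(\int_s^t|\zeta|^2du)^{1/2}$, the new
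term is absorbed, and the left-hand side of (b), computed on $[s,t]$,
is at most $2c_r\|S_t+G_T\|_r$. Going back from $T$ in finitely many
such steps we obtain (b). In general, stop all processes when
$Q(\zeta)$ reaches $k$ and let $k\to\infty$, using $S^*_T\in\BL^r$.
\end{proof}

\begin{lm}\label{lm.meas}
Let $D^j=D^j_0+\Phi^j+\int_0^\cdot\zeta^j\,dB$ be processes of class
{\rm(D)}, where $\Phi^j\in\VV$, $\zeta^j\in M$ and
$c:=\sup_jE(|D^j_T|+|\Phi^j|_T)<\infty$. If $D^j\to0$ in measure, then
$\zeta^j\to0$ in measure. If in addition $\{Q_T(\zeta^j)\}$ is bounded
in probability, then $\into|\zeta^j|^a\,dt\to0$ in probability for
$a\in[1,2)$.
\end{lm}
\begin{proof}
The function $\varphi(x)=\sqrt{x^2+\varepsilon^2}-\varepsilon$ is
convex, $0\le\varphi(x)\le|x|$, $|\varphi'|\le1$, and
$\varphi''\ge1/(3\varepsilon)$ on $[-\varepsilon,\varepsilon]$. The
jump terms in It\^o's formula for $\varphi(D^j)$ are nonnegative, so
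after localization we get
$E\into\varphi''(D^j)|\zeta^j|^2\,dt\le2c$. Therefore
\[
\nu(|\zeta^j|>\delta)\le\nu(|D^j|>\varepsilon)
+6c\,\varepsilon\delta^{-2},\qquad\delta>0 .
\]
Let $j\to\infty$ and then $\varepsilon\to0$. The last assertion follows
from the inequality
$|\zeta|^a\le(|\zeta|\wedge k)^a+k^{a-2}|\zeta|^2$ with $k$ large.
\end{proof}

\begin{lm}\label{lm.lim}
Let $Y^j\in\DM$, $K^j\in\VV^{+,1}$ and $W^j,W\in\VV^1$. Assume that
each $Y^j+K^j+W^j$ is a martingale, that $E|W-W^j|_T\to0$, and that
$Y^j_t\nearrow Y_t$, $t\in[0,T]$, where $Y$ is of class {\rm(D)} and
$Y^*_T<\infty$.
\begin{enumerate}
\item[\rm(a)] We have $Y\in\DM$, and there is $K\in\VV^{+,1}$ such that
$Y+K+W$ is a martingale. Moreover, $EK^j_\tau\to EK_\tau$ for
$\tau\in\TT$.
\item[\rm(b)] Let $\hat L\in\DM$. If each $K^j$ is continuous and
$dK^j$ is carried by $\{Y^j<\hat L\}$, then $dK$ is carried by
$\{Y_-\le\hat L_-\}$.
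\end{enumerate}
\end{lm}
\begin{proof}
(a) Pass to a subsequence with $\sum_jE|W-W^j|_T<\infty$ and put
$\Sigma^j_t=\sum_{i\ge j}|W-W^i|_t$. The process $W-W^j-\Sigma^j$ is
decreasing in $t$, so $Y^j+W-\Sigma^j$ is a c\`adl\`ag supermartingale.
These supermartingales increase to $Y+W$. By (F2), $Y+W$ is a
c\`adl\`ag supermartingale of class (D), and the Doob--Meyer
decomposition gives $K$. Along the whole sequence,
$EK^j_\tau=E(Y^j_0-Y^j_\tau-W^j_\tau)\to EK_\tau$.

(b) Fix $u\in[0,T)$ and $\varepsilon>0$, and put
\[
\sigma=\inf\{t\ge u:Y_t<\hat L_t+\varepsilon\}\wedge T,\qquad
\sigma_j=\inf\{t\ge u:Y^j_t<\hat L_t\}\wedge\sigma .
\]
On $\{\sigma_j<\sigma\}$ we have
$Y^j_{\sigma_j}\le\hat L_{\sigma_j}\le Y_{\sigma_j}-\varepsilon$.
Hence, on the whole of $\Omega$,
\[
\varepsilon\wedge(K_\sigma-K_u)\le(Y-Y^j)_{\sigma_j}+K_{\sigma_j}-K_u .
\]
Since $K^j_{\sigma_j}=K^j_u$, optional sampling shows that the
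expectation of the right-hand side is at most
$E(Y_u-Y^j_u)+E|W-W^j|_T$, which tends to $0$. Thus $dK$ does not
charge $(u,\sigma]$. As $u$ and $\varepsilon$ run through the
rationals, these intervals cover $\{t\in(0,T]:Y_{t-}>\hat L_{t-}\}$.
\end{proof}

\section{Comparison and a priori estimates}\label{sec3}

Fix $p\ge1$. From now on all data satisfy the following hypotheses of
\cite{K}.
\begin{enumerate}
\item[(H1)] $\xi$, $\into|f(t,0,0)|\,dt$ and $|V|_T$ belong to $\BL^p$.
\item[(H2)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$ for a constant
$\lambda$.
\item[(H3)] $(f(t,y,z)-f(t,y',z))(y-y')\le\mu(y-y')^2$ for a constant
$\mu$, which we may take nonnegative.
\item[(H4)] $f$ is continuous in $y$.
\item[(H5)] $\into\sup_{|y|\le k}|f(t,y,0)-f(t,0,0)|\,dt<\infty$ a.s.\
for each $k>0$.
\item[(H6)] $L,U$ are progressively measurable and $L\le U$ a.e.
\item[(Z)] (Only if $p=1$.)
$|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\alpha$ for some
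$\gamma\ge0$, $\alpha\in(0,1)$ and a progressively measurable $g\ge0$
with $E\into g_t\,dt<\infty$.
\end{enumerate}
We allow $L$ to take the value $-\infty$ and $U$ the value $+\infty$,
and we often omit the time argument of $f$. If $p=1$, we fix
$\beta\in(\alpha,1)$. By H\"older's inequality,
\begin{equation}\label{eq.Z}
\into(g+|Y|+|Z|)^\alpha\,dt\in\BL^{\beta/\alpha}
\quad\mbox{for }(Y,Z)\in\EE^1 .
\end{equation}
The generalized Mokobodzki condition, assumed only where stated, reads
as follows.
\begin{enumerate}
\item[(GM)] There are $(X,H)\in\EE^p$ and $\Gamma\in\VV^p$ such that
$dX=-d\Gamma+H\,dB$, $L\le X\le U$ a.e., and
$\into|f(t,X_t,0)|\,dt\in\BL^p$.
\end{enumerate}
This is condition (H8) of \cite{K} if $p>1$, and (H8*) if $p=1$.

We regard reflection as a penalty of infinite strength.

\begin{df}
Let $n,m\in\{1,2,\dots,\infty\}$. A solution of $\PP(\xi,f,n,m)$ is a
quadruple $(Y,Z,K,A)$ with $(Y,Z)\in\EE^p$ and $K,A\in\VV^{+,p}$ such
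that
\begin{enumerate}
\item[(a)] $Y_t=\xi+\intt f(s,Y_s,Z_s)\,ds+\intt d(V+K-A)_s
-\intt Z_s\,dB_s$, $t\in[0,T]$;
\item[(b)] if $n<\infty$, then $dK=n(Y-L)^-dt$; if $n=\infty$, then
$Y\ge L$ a.e.\ and $\into(Y_--\hat L_-)\,dK=0$ for all $\hat L\in\DM$
with $L\le\hat L\le Y$ a.e.;
\item[(c)] if $m<\infty$, then $dA=m(Y-U)^+dt$; if $m=\infty$, then
$Y\le U$ a.e.\ and $\into(\check U_--Y_-)\,dA=0$ for all
$\check U\in\DM$ with $Y\le\check U\le U$ a.e.
\end{enumerate}
\end{df}

If $(Y,Z,K,A)$ solves $\PP(\xi,f,\infty,\infty)$ and $R=K-A$, then
$(Y,Z,R)$ solves (\ref{eq.rbsde}), because $dR^+\le dK$ and
$dR^-\le dA$. Conversely, a solution of (\ref{eq.rbsde}) in
$\EE^p\times\VV^p$ gives the solution $(Y,Z,R^+,R^-)$ of
$\PP(\xi,f,\infty,\infty)$.

If $L=-\infty$ and $U=+\infty$, then $K=A=0$ for all $n,m$ (take
$\hat L=Y-1$, $\check U=Y+1$), and (GM) holds with $X=0$. We call this
the equation without barriers.

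Replacing $(\xi,f(y,z),V,L,U,n,m)$ by $(-\xi,-f(-y,-z),-V,-U,-L,m,n)$
turns a solution $(Y,Z,K,A)$ into $(-Y,-Z,A,K)$. So each statement
below has a mirror version.

For $\hat X\in\DM$, every solution has the following property:
\begin{equation}\label{eq.supp}
\begin{array}{l}
\hat X\ge L\mbox{ a.e.}\ \Longrightarrow\
dK\mbox{ is carried by }\{Y_-\le\hat X_-\},\smallskip\\
\hat X\le U\mbox{ a.e.}\ \Longrightarrow\
dA\mbox{ is carried by }\{Y_-\ge\hat X_-\}.
\end{array}
\end{equation}
For infinite strength take $\hat L=Y\wedge\hat X$ and
$\check U=Y\vee\hat X$. For finite strength (\ref{eq.supp}) is obvious,
even with a strict inequality between $Y_-$ and $\hat X_-$.

Suppose now that $n\wedge m<\infty$ and that $\hat X$ is a
semimartingale with $L\le\hat X\le U$ a.e. Put $D=Y-\hat X$ and
$\kappa=\mathrm{sgn}(D_-)$, where $\mathrm{sgn}(0)=1$ if $n<\infty$ and
$\mathrm{sgn}(0)=-1$ otherwise. By (F1), (\ref{eq.supp}) and the
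strictness just noted,
\begin{equation}\label{eq.sign}
d|D|\ge\kappa\,dD,\qquad\kappa\,(dA-dK)=dK+dA .
\end{equation}

\begin{stw}\label{prop.comp}
Let $(Y,Z,K,A)$ and $(Y',Z',K',A')$ solve $\PP(\xi,f,n,m)$ and
$\PP(\xi',f',n',m')$, respectively. If $\xi\le\xi'$, $f\le f'$,
$n\le n'$ and $m\ge m'$, then $Y\le Y'$.
\end{stw}
\begin{proof}
Let $I=\one_{\{Y_->Y'_-\}}$. Then $I\,dK\le I\,dK'$. This is clear if
$n'<\infty$, while for $n'=\infty$ we have $I\,dK=0$ by (\ref{eq.supp})
with $\hat X=Y'$. In the same way $I\,dA'\le I\,dA$. By (F1) and (H3),
the process $S=(Y-Y')^+$ satisfies $S_T=0$ and
\[
dS\ge-(\mu S+h)\,dt+\zeta\,dB,
\]
where $\zeta=I(Z-Z')$ and $h=I|f(Y',Z)-f(Y',Z')|\le\lambda|\zeta|$. By
Lemma \ref{lm.est}(b) with $G=0$, we have $S=0$ as soon as
$S^*_T\in\BL^r$ for some $r>1$. For $p>1$ take $r=p$. For $p=1$, (Z)
and (\ref{eq.Z}) give $\into h\,dt\in\BL^{\beta/\alpha}$. Lemma
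\ref{lm.est}(a) with $dG=h\,dt$ and Doob's inequality then show that
$r=\beta/\alpha$ will do.
\end{proof}

In particular the data determine $Y$, and hence $Z$ and $K-A$. If
$n\wedge m<\infty$, they also determine $K$ and $A$.

Note that the truncations $f\wedge c$, $c\in(0,\infty]$, satisfy our
hypotheses with the same $\lambda,\mu,\gamma,\alpha,g$, and that
$|f\wedge c|\le|f|$.

\begin{stw}\label{prop.apr}
Assume {\rm(GM)} and let $\xi_0\in\BL^p$. Consider all solutions
$(Y,Z,K,A)$ of the problems $\PP(\xi',f\wedge c,n,m)$ with
$|\xi'|\le\xi_0$, $c\in(0,\infty]$ and $n\wedge m<\infty$. Put
\begin{align*}
\Theta_t&=K_t+A_t+\intot|f(Y,Z)\wedge c|\,ds,\\
\Xi_t&=X^*_t+Q_t(H)+|V-\Gamma|_t+\intot|f(X,0)|\,ds .
\end{align*}
The following assertions hold uniformly over these solutions.
\begin{enumerate}
\item[\rm(a)] $Y^*_T+Q_T(Z)+\Theta_T$ is bounded in $\BL^p$ if $p>1$,
and in each $\BL^q$, $q\in(0,1)$, if $p=1$. The variables $\Theta_T$
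and $Y_\sigma$, $\sigma\in\TT$, are uniformly integrable.
\item[\rm(b)] $\|Q_\tau(Z)+\Theta_\tau\|_r\le C_r\|Y^*_\tau+\Xi_\tau\|_r$
for all $\tau\in\TT$ and $r>1$.
\end{enumerate}
\end{stw}
\begin{proof}
Write $F=f\wedge c$ and use (\ref{eq.sign}) with $\hat X=X$, so that
$D=Y-X$. By (H3), the process $b=F(Y,Z)-F(X,Z)-\mu D$ satisfies
$-\kappa b=|b|$ a.e. Hence
\[
-\kappa F(Y,Z)=|b|-\kappa F(X,Z)-\mu|D|
\ge|F(Y,Z)|-2|f(X,Z)|-2\mu|D| .
\]
Put $\zeta=\kappa(Z-H)$, so that $|\zeta|=|Z-H|$. Then (\ref{eq.sign})
yields
\begin{equation}\label{eq.main}
d|D|\ge d\Theta-d|V-\Gamma|-2\big(|f(X,Z)|+\mu|D|\big)\,dt+\zeta\,dB .
\end{equation}
By (H2), $|f(X,Z)|\le|f(X,0)|+\lambda|H|+\lambda|\zeta|$. So Lemma
\ref{lm.est}(b) gives (a) for $p>1$. Applied to the processes stopped
at $\tau$, it gives (b) for every $p\ge1$.

Let $p=1$. By (Z),
\[
|f(X,Z)|\le|f(X,0)|+\gamma(g+|X|+|H|)^\alpha+\gamma|\zeta|^\alpha .
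\]
Thus Lemma \ref{lm.est}(a) applies to (\ref{eq.main}) with
$\eta\le\eta_0+CQ_T(\zeta)^\alpha$, where $\eta_0$ is a fixed
integrable variable. The finite number $x=\|Q_T(\zeta)\|_\beta$
therefore satisfies $x\le C(1+x^\alpha)$, so it is bounded uniformly.
Hence $Q_T(\zeta)^\alpha$ is bounded in $\BL^{\beta/\alpha}$ and the
variables $\eta$ are uniformly integrable. Now (a) follows from Lemma
\ref{lm.est}(a).
\end{proof}

\section{Monotone limits and BSDEs with one reflecting barrier}
\label{sec4}

All the existence results below come from the next proposition.

\begin{stw}\label{prop.lim}
Assume {\rm(GM)} and fix $m\le\infty$. Let $\xi_j\in\BL^p$,
$\xi_j\nearrow\xi$, and let either $f_j=f$ for all $j$ or
$f_j=f\wedge j$ for all $j$. Suppose that $\PP(\xi_j,f_j,j,m)$ has a
solution $(Y^j,Z^j,K^j,A^j)$ for each $j$. If $m=\infty$, suppose also
that $dA^j\le dA^{j+1}$. Then $\PP(\xi,f,\infty,m)$ has a solution
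$(Y,Z,K,A)$ such that $Y^j\nearrow Y$ and $A^j\nearrow A$ on $[0,T]$,
$Z^j\to Z$ in measure, $EK^j_\tau\to EK_\tau$ for $\tau\in\TT$, and
\begin{equation}\label{eq.f}
E\into|f_j(Y^j,Z^j)-f(Y,Z)|\,dt\to0 .
\end{equation}
\end{stw}
\begin{proof}
Step 1. (The limits.) By Proposition \ref{prop.comp}, $Y^j$ increases
to a process $Y$. In particular $dA^j\le dA^{j+1}$ also for $m<\infty$.
By Proposition \ref{prop.apr}(a), $Y$ is of class (D), the process
$A=\sup_jA^j$ belongs to $\VV^{+,p}$, and $E|A-A^j|_T\to0$.

Lemma \ref{lm.meas}, applied to $Y^i-Y^j$ as $i,j\to\infty$, shows that
$\{Z^j\}$ is a Cauchy sequence in measure. Let $Z$ be its limit. By
Fatou's lemma $Y^*_T+Q_T(Z)$ has the moments required in $\EE^p$. The
last inequality in the proof of Lemma \ref{lm.meas} then gives
$\into|Z^j-Z|\,dt\to0$ in probability.

Step 2. (The generator.) We have
\[
|f_j(Y^j,Z^j)-f(Y,Z)|\le\lambda|Z^j-Z|+|f_j(Y^j,Z)-f(Y,Z)| .
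\]
The last term tends to $0$ by (H4). For fixed $\omega$ it is at most
$2\sup_{|y|\le k}|f(y,0)|+2\lambda|Z|$ with $k=(Y^1)^*_T+Y^*_T$, and
this bound is integrable in $t$ by (H1) and (H5). So the integral in
(\ref{eq.f}) tends to $0$ in probability. The variables
$\into|f_j(Y^j,Z^j)|\,dt$ are uniformly integrable and bounded in
$\BL^p$. Hence $\into|f(Y,Z)|\,dt\in\BL^p$ and (\ref{eq.f}) holds.

Step 3. (The equation.) Put
\[
W^j=V-A^j+\int_0^\cdot f_j(Y^j,Z^j)\,dt,\qquad
W=V-A+\int_0^\cdot f(Y,Z)\,dt .
\]
The local martingale $Y^j+K^j+W^j$ is of class (D), so Lemma
\ref{lm.lim} applies. It shows that $Y\in\DM$ and
$Y+K+W=Y_0+\int_0^\cdot Z'\,dB$ for some $K\in\VV^{+,1}$ and $Z'\in M$,
and that $EK^j_\tau\to EK_\tau$. Lemma \ref{lm.meas} applied to $Y^j-Y$
gives $Z'=Z$. Thus condition (a) of the definition holds. For $p>1$ it
implies that $K_T\in\BL^p$.

Step 4. (The barriers.) Since $E\into(Y-L)^-dt\le EK^j_T/j\to0$, we
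have $Y\ge L$ a.e. If $\hat L\in\DM$ and $L\le\hat L\le Y$ a.e., then
$dK^j$ is carried by $\{Y^j<\hat L\}$. By Lemma \ref{lm.lim}(b),
$\into(Y_--\hat L_-)\,dK=0$.

If $m<\infty$, then $dA=m(Y-U)^+dt$ by monotone convergence. Let
$m=\infty$. Then $Y\le U$ a.e. If $\check U\in\DM$ and
$Y\le\check U\le U$ a.e., then by (\ref{eq.supp}) each $dA^j$ is
carried by $\{Y^j_-\ge\check U_-\}\subset\{Y_-=\check U_-\}$. Hence
$dA$ is carried by the latter set too.
\end{proof}

We need the following special case of
\cite[Theorems 4.2 and 6.3]{BDHPS}.
\begin{enumerate}
\item[(F4)] Let $p\ge1$, $\xi\in\BL^p$ and $V=0$. If $f$ is bounded and
satisfies (H2)--(H4), then the equation without barriers has a solution
in $\EE^p$.
\end{enumerate}

\begin{wn}\label{cor.ex}
Assume {\rm(GM)}. If $n\wedge m<\infty$, then $\PP(\xi,f,n,m)$ has a
unique solution. If $\xi\le\xi'$ and $n\le n'<\infty$, then the last
components $A,A'$ of the solutions of $\PP(\xi,f,n,\infty)$ and
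$\PP(\xi',f,n',\infty)$ satisfy $dA\le dA'$.
\end{wn}
\begin{proof}
Consider first the equation without barriers. If $f$ is bounded, apply
(F4) to the data $\xi+V_T$, $f(t,y-V_t,z)$ and subtract $V$ from the
solution. If $f$ is bounded from below, apply Proposition
\ref{prop.lim} with $f_j=f\wedge j$. For general $f$, apply its mirror
version with $f_j=f\vee(-j)$.

For finite $n,m$, the problem $\PP(\xi,f,n,m)$ is the equation without
barriers with generator $f+n(y-L)^--m(y-U)^+$. This generator satisfies
our hypotheses because $L^++U^-\le|X|$ a.e., so a solution exists.
Proposition \ref{prop.lim} and its mirror version, with $\xi_j=\xi$ and
$f_j=f$, now give solutions of $\PP(\xi,f,\infty,m)$ and
$\PP(\xi,f,n,\infty)$.

Let $A^m,A'^m$ correspond to $\PP(\xi,f,n,m)$ and $\PP(\xi',f,n',m)$,
$m<\infty$. Then $dA^m\le dA'^m$ by Proposition \ref{prop.comp}. As
$m\to\infty$ their expectations at stopping times converge to those of
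$A,A'$. Hence $E(A'-A)_\sigma\le E(A'-A)_\tau$ whenever
$\sigma\le\tau$, that is, $A'-A$ is a submartingale. Its martingale
part is continuous and of finite variation, so it vanishes.
\end{proof}

\section{BSDEs with two reflecting barriers}\label{sec5}

Let $\xi^1_n\le\xi_n\le\xi^2_n$ be variables in $\BL^p$ with
$\xi^1_n\nearrow\xi$ and $\xi^2_n\searrow\xi$. Under (GM), Corollary
\ref{cor.ex} provides three penalization schemes:
\begin{align*}
(Y^{n,n},Z^{n,n},K^{n,n},A^{n,n})&\quad\mbox{solves }\PP(\xi_n,f,n,n),\\
(\bar Y^n,\bar Z^n,\bar K^n,\bar A^n)
&\quad\mbox{solves }\PP(\xi^1_n,f,n,\infty),\\
(\underline Y^n,\underline Z^n,\underline K^n,\underline A^n)
&\quad\mbox{solves }\PP(\xi^2_n,f,\infty,n).
\end{align*}
We write $(Y^n,Z^n)$ for the first two components of any one of them.

\begin{tw}\label{th.main}
Let $p\ge1$. Assume {\rm(H1)--(H6)}, and {\rm(Z)} if $p=1$.
\begin{enumerate}
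\item[\rm(i)] RBSDE$(\xi,f+dV,L,U)$ has a solution
$(Y,Z,R)\in\EE^p\times\VV^p$ if and only if {\rm(GM)} holds. The
solution is unique in this class.
\end{enumerate}
Assume {\rm(GM)}. If $p>1$, the following assertions hold with
$\II=\{(T,p)\}$. If $p=1$, there is a stationary sequence $\{\tau_k\}$
such that they hold with $\II=\{(\tau_k,r):k\ge1,\ r>1\}$.
\begin{enumerate}
\item[\rm(ii)] In each scheme $Y^n_t\to Y_t$, $t\in[0,T]$, and
$Z^n\to Z$ in measure. For $(\tau,r)\in\II$, $a\in[1,2)$ and
$b\in[1,r)$,
\[
E\Big(\int_0^\tau|Z^n_t-Z_t|^a\,dt\Big)^{b/a}\to0 .
\]
\item[\rm(iii)] $\bar Y^n\nearrow Y$, $d\bar A^n\le d\bar A^{n+1}$ and
$\bar A^n\nearrow R^-$. For $(\tau,r)\in\II$ and $\sigma\in\TT$,
$\bar K^n_{\sigma\wedge\tau}\to R^+_{\sigma\wedge\tau}$ weakly in
$\BL^r$.
\item[\rm(iv)] $\underline Y^n\searrow Y$,
$d\underline K^n\le d\underline K^{n+1}$ and
$\underline K^n\nearrow R^+$. For $(\tau,r)\in\II$ and $\sigma\in\TT$,
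$\underline A^n_{\sigma\wedge\tau}\to R^-_{\sigma\wedge\tau}$ weakly in
$\BL^r$.
\item[\rm(v)] Let $L,U,V$ be real-valued and continuous, and let
$L_T\le\xi\le U_T$. Then in each scheme, for $(\tau,r)\in\II$,
\[
(Y^n-Y)^*_\tau+Q_\tau(Z^n-Z)+(\bar K^n-R^+)^*_\tau
+(\underline A^n-R^-)^*_\tau\to0\quad\mbox{in }\BL^r .
\]
If $p=1$, then moreover $(Y^n-Y)^*_T\to0$ in $\BL^q$ for $q\in(0,1)$,
and $(\bar K^n-R^+)^*_T+(\underline A^n-R^-)^*_T\to0$ in $\BL^1$.
\item[\rm(vi)] If $\hat L,\check U\in\DM$ and
$L\le\hat L\le Y\le\check U\le U$ a.e., then for $t\in(0,T]$,
\[
\Delta R^+_t=(\hat L_{t-}-Y_t-\Delta V_t)^+,\qquad
\Delta R^-_t=(Y_t+\Delta V_t-\check U_{t-})^+ .
\]
\end{enumerate}
\end{tw}
\begin{proof}
Step 1. (Uniqueness, necessity and jumps.) Uniqueness follows from
Proposition \ref{prop.comp}. If $(Y,Z,R)\in\EE^p\times\VV^p$ is a
solution, then $(Y,Z)$ solves the equation without barriers with $V+R$
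in place of $V$. Proposition \ref{prop.apr}(a) for that equation gives
$\into|f(Y,Z)|\,dt\in\BL^p$. By (H2), or by (Z) and (\ref{eq.Z}), also
$\into|f(Y,0)|\,dt\in\BL^p$. So (GM) holds with $X=Y$.

Next, $Y_{t-}=Y_t+\Delta V_t+\Delta R_t$. If $\Delta R_t>0$, then
$Y_{t-}=\hat L_{t-}$ by minimality. If $\Delta R_t\le0$, then
$Y_t+\Delta V_t\ge Y_{t-}\ge\hat L_{t-}$. This proves the first formula
in (vi), and the second is its mirror version.

Step 2. (Existence and the monotone limits.) Assume (GM). By Corollary
\ref{cor.ex}, $d\bar A^n\le d\bar A^{n+1}$. So Proposition
\ref{prop.lim} with $m=\infty$ gives a solution $(Y,Z,K,A)$ of
$\PP(\xi,f,\infty,\infty)$ with $\bar Y^n\nearrow Y$ and
$\bar A^n\nearrow A$. Putting $R=K-A$ we obtain (i).

Write $h^n=f(\bar Y^n,\bar Z^n)-f(Y,Z)$. Since $Y$ lies between the
barriers, (\ref{eq.sign}) applies to $\bar Y^n$ with $\hat X=Y$ and
gives
\[
d|\bar Y^n-Y|\ge d\bar K^n+d\bar A^n-d|R|-|h^n|\,dt
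+\kappa(\bar Z^n-Z)\,dB .
\]
By Lemma \ref{lm.est}(a) with $\mu=0$,
\[
E(\bar K^n_T+\bar A^n_T)\le E|R|_T+E|\xi^1_n-\xi|+E\into|h^n|\,dt .
\]
In the limit $E(K_T+A_T)\le E(R^+_T+R^-_T)$. As $dR^+\le dK$ and
$dR^-\le dA$, it follows that $K=R^+$ and $A=R^-$.

By uniqueness the mirror argument leads to the same triple $(Y,Z,R)$.
This proves the first sentences of (iii) and (iv). By Proposition
\ref{prop.comp},
\begin{equation}\label{eq.sq}
\bar Y^1\le\bar Y^n\le Y^{n,n}\le\underline Y^n\le\underline Y^1 ,
\end{equation}
so $Y^{n,n}_t\to Y_t$, $t\in[0,T]$.

Step 3. (The remaining assertions of (ii)--(iv).) If $p=1$, let
$\{\tau_k\}$ be given by (F3) for the process
$|\bar Y^1|+|\underline Y^1|+\Xi$. Fix $(\tau,r)\in\II$. By Proposition
\ref{prop.apr} and (\ref{eq.sq}), in each scheme
\begin{equation}\label{eq.bd}
\sup_n\|(Y^n)^*_\tau+Q_\tau(Z^n)+\Theta^n_\tau\|_r<\infty ,
\end{equation}
where $\Theta^n$ is the corresponding process $\Theta$. By Step 2 and
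Fatou's lemma,
\begin{equation}\label{eq.bd2}
Y^*_\tau+Q_\tau(Z)+|R|_\tau+\int_0^\tau|f(Y,Z)|\,dt\in\BL^r .
\end{equation}
Put $D^n=Y^n-Y$ and $\zeta^n=Z^n-Z$. By Proposition \ref{prop.apr}(a)
and Lemma \ref{lm.meas}, $\zeta^n\to0$ in measure and
$(\int_0^\tau|\zeta^n|^a\,dt)^{1/a}\to0$ in probability. The last
sequence is bounded in $\BL^r$, so it tends to $0$ in $\BL^b$. This
proves (ii).

For the scheme $(\bar Y^n,\bar Z^n)$, subtracting the equations gives
\begin{equation}\label{eq.K}
\bar K^n_t-R^+_t=D^n_0-D^n_t-\intot h^n\,ds+(\bar A^n_t-R^-_t)
+\intot\zeta^n\,dB .
\end{equation}
Take $t=\sigma\wedge\tau$. All terms on the right are bounded in
$\BL^r$. All but the last tend to $0$ in probability, and hence weakly
in $\BL^r$. For the last one it suffices to test against the variables
$\theta=c+\into u\,dB$ with $c\in\BR$ and $u$ bounded, since they are
dense in the dual space. For such $\theta$, by (ii),
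\[
E\Big(\theta\int_0^{\sigma\wedge\tau}\zeta^n\,dB\Big)
=E\int_0^{\sigma\wedge\tau}u\cdot\zeta^n\,dt\to0 .
\]
This completes the proof of (iii), and (iv) is its mirror version.

Step 4. (Continuous data.) Under the assumptions of (v), $L\le Y\le U$
on the whole of $[0,T]$. If $\Delta Y_t<0$, then $\Delta R^+_t>0$, and
(\ref{eq.supp}) gives $Y_{t-}\le L_t\le Y_t$, a contradiction. Positive
jumps are excluded in the same way, so $Y$ is continuous. This argument
also applies to $\bar Y^n$ and $\underline Y^n$, because
$\xi^1_n\le U_T$ and $\xi^2_n\ge L_T$. By Dini's theorem and
(\ref{eq.sq}), $(D^n)^*_T\to0$ a.s.\ in each scheme. Since
$|D^n|\le\underline Y^1-\bar Y^1$, the assertions on $Y^n$ follow by
dominated convergence.

Let $\Phi^n$ be the finite variation part of $D^n$. It\^o's formula for
$(D^n)^2$ gives
\[
Q_\tau(\zeta^n)^2\le(D^n_\tau)^2+2(D^n)^*_\tau|\Phi^n|_\tau
+2\Big|\int_0^\tau D^n\zeta^n\,dB\Big| .
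\]
By the BDG and Cauchy--Schwarz inequalities,
\[
\|Q_\tau(\zeta^n)\|_r^2\le C\|(D^n)^*_\tau\|_r\,
\big\|(D^n)^*_\tau+|\Phi^n|_\tau+Q_\tau(\zeta^n)\big\|_r ,
\]
which tends to $0$ in view of (\ref{eq.bd}) and (\ref{eq.bd2}).

We return to (\ref{eq.K}). We have
$|h^n|\le\lambda|\zeta^n|+|f(\bar Y^n,Z)-f(Y,Z)|$. The last term tends
to $0$ by (H4). By (H3) it is dominated by
$|f(\bar Y^1,Z)-f(Y,Z)|+2\mu(Y-\bar Y^1)$, whose integral over
$[0,\tau]$ is in $\BL^r$ by (H2), (\ref{eq.bd}) and (\ref{eq.bd2}).
Hence $\int_0^\tau|h^n|\,dt\to0$ in $\BL^r$. Also
$(\bar A^n-R^-)^*_\tau=R^-_\tau-\bar A^n_\tau\to0$ in $\BL^r$. Now
(\ref{eq.K}) and BDG show that $(\bar K^n-R^+)^*_\tau\to0$ in $\BL^r$.

If $p=1$, stationarity of $\{\tau_k\}$ implies that
$(\bar K^n-R^+)^*_T\to0$ in probability. The convergence holds in
$\BL^1$ because $\{\bar K^n_T\}$ is uniformly integrable. The
assertions on $\underline A^n$ are the mirror versions.
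\end{proof}

\begin{uw}
The proof of Proposition \ref{prop.comp} uses no integrability of $K$
and $A$. For $p>1$ it uses only $Y^*_T,(Y')^*_T\in\BL^p$. For $p=1$ it
uses only that $Y,Y'$ are of class (D) and $Q_T(Z),Q_T(Z')\in\BL^\beta$
for one $\beta\in(\alpha,1)$. So uniqueness holds in the wider classes
of \cite[Theorems 6.3 and 6.4]{K}.
\end{uw}

\section{Failure of almost everywhere convergence}\label{sec6}

By Theorem \ref{th.main}(ii), $Z^n\to Z$ a.e.\ along a subsequence. For
the whole sequence this is false, even when the data are bounded and
the terminal value is fixed.

\begin{stw}
Let $d=1$, $T=2$, $f=0$, $V=0$, $U=1$, and let all terminal values be
$0$. There is a barrier $L$ with $0\le L\le1$ such that
$Z^{n,n}=\bar Z^n$ and $\limsup_n|Z^{n,n}|=\infty$ a.e.\ on
$[0,1]\times\Omega$.
\end{stw}
\begin{proof}
For a bounded $\FF_1$-measurable variable $\theta$ let $z(\theta)$ be
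the integrand in its martingale representation.

Step 1. We construct $0\le\theta_1\le\theta_2\le\dots\le1$ with
$\limsup_j|z(\theta_j)|=\infty$ a.e.\ on $[0,1]\times\Omega$. Given
$N$, put $t_i=i/N$, $e_i=\one_{\{B_{t_i}>B_{t_{i-1}}\}}$ and
\[
O_{N,l}=\Big\{\sum_{i=1}^N2^{-i}e_i<l2^{-N}\Big\},\qquad
l=1,\dots,2^N .
\]
These events increase with $l$. For each $i$ and each atom $F$ of
$\sigma(e_1,\dots,e_{i-1})$ there is $l$ with
$O_{N,l}\cap F=\{e_i=0\}\cap F$. Let $\phi$ be the standard normal
density, and put $x_t=(B_t-B_{t_{i-1}})/\sqrt{t_i-t}$ for
$t\in(t_{i-1},t_i)$. On this interval
$|z(e_i)_t|=\phi(x_t)/\sqrt{t_i-t}$. Hence
\[
\max_l|z(\one_{O_{N,l}})|\ge\sqrt N\,\phi(x)\quad
\mbox{a.e.\ on }[0,1]\times\Omega .
\]
By scaling, the law of $x$ under $\nu$ on $[0,1]\times\Omega$ does not
depend on $N$. Let $\{\theta_j\}$ list, block after block for
$k=1,2,\dots$, the variables
\[
1-2^{1-k}+2^{-k}\one_{O_{N,l}},\qquad N=16^k,\quad l=1,\dots,2^N .
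\]
This sequence is increasing. The maximum of $|z(\theta_j)|$ over the
$k$th block is at least $2^k\phi(x)$, so it tends to infinity in
measure. The claim follows.

Step 2. Put $\delta_1=1$. Choose recursively increasing integers $n_j$
with $e^{-n_j\delta_j/2}\le2^{-j}$, and put
$\delta_{j+1}=\min\{\delta_j/2,\,2^{-j}/n_j\}$. Let $L=\theta_j$ on
$J_j=[2-\delta_j,2-\delta_{j+1})$, and $L=0$ outside $[1,2)$. Then (GM)
holds with $X=1$.

On $[1,2]$ the process $Y^{n,n}$ is the pathwise solution of
$y'=-n(y-L)^-$, $y(2)=0$, and on $[0,1]$ it equals $E(y(1)|\FF_t)$. It
takes values in $[0,1]$, so it coincides with $\bar Y^n$.

Let $n=n_j$. Then $y(2-\delta_{j+1})\le n_j\delta_{j+1}\le2^{-j}$, and
$L\le\theta_j$ before $2-\delta_{j+1}$. Hence
$y(1)\le\theta_j+2^{-j}$. As $J_j$ is traversed backwards,
$(\theta_j-y)^+$ is multiplied by at most $e^{-n_j\delta_j/2}$. Since
$y$ is nonincreasing, $y(1)\ge\theta_j-2^{-j}$. By the It\^o isometry,
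\[
\sum_jE\int_0^1|Z^{n_j,n_j}-z(\theta_j)|^2\,dt\le\sum_j4^{-j}<\infty .
\]
Thus $Z^{n_j,n_j}-z(\theta_j)\to0$ a.e.\ on $[0,1]\times\Omega$, and
the result follows from Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} M.T. Barlow and P. Protter, On convergence of
semimartingales, in: {\em S\'eminaire de Probabilit\'es XXIV}, Lecture
Notes in Math. 1426, Springer, 1990, 188--193.

\bibitem{BY} E. Bayraktar and S. Yao, Doubly reflected BSDEs with
integrable parameters and related Dynkin games, {\em Stochastic
Process. Appl.} 125 (2015), 4489--4542.

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of
the gradients of solutions to elliptic and parabolic equations,
{\em Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BS} H. Brezis and W.A. Strauss, Semi-linear second-order
elliptic equations in $L^1$, {\em J. Math. Soc. Japan} 25 (1973),
565--590.

\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica,
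$L^p$ solutions of backward stochastic differential equations,
{\em Stochastic Process. Appl.} 108 (2003), 109--129.

\bibitem{CK} J. Cvitani\'c and I. Karatzas, Backward stochastic
differential equations with reflection and Dynkin games, {\em Ann.
Probab.} 24 (1996), 2024--2056.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, {\em Probabilities and
Potential B}, North-Holland, Amsterdam, 1982.

\bibitem{EK} N. El Karoui, Les aspects probabilistes du contr\^ole
stochastique, Lecture Notes in Math. 876, Springer, 1981, 73--238.

\bibitem{EKPPQ} N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and
M.C. Quenez, Reflected solutions of backward SDE's, and related
obstacle problems for PDE's, {\em Ann. Probab.} 25 (1997), 702--737.

\bibitem{Fan} S. Fan, $L^1$ solutions of non-reflected BSDEs and
reflected BSDEs with one and two continuous barriers under general
assumptions, arXiv:1706.00966.

\bibitem{FQ} S. Fan and Q. Qian, $L^p$ solutions of doubly reflected
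BSDEs under general assumptions, arXiv:1701.04158.

\bibitem{K} T. Klimsiak, BSDEs with monotone generator and two
irregular reflecting barriers, {\em Bull. Sci. Math.} 137 (2013),
268--321; arXiv:1810.03397 (our references are to the arXiv version).

\bibitem{KR1} T. Klimsiak and M. Rzymowski, Reflected BSDEs with two
optional barriers and monotone coefficient on general filtered space,
{\em Electron. J. Probab.} 26 (2021), 1--24.

\bibitem{KR2} T. Klimsiak and M. Rzymowski, A quantitative
characterization of the Mokobodzki condition, arXiv:2609.16259.

\bibitem{KRS} T. Klimsiak, M. Rzymowski and L. S\l omi\'nski, Reflected
backward stochastic differential equations with two optional barriers,
arXiv:1810.07969.

\bibitem{Peng} S. Peng, Monotonic limit theorem of BSDE and nonlinear
decomposition theorem of Doob--Meyer's type, {\em Probab. Theory
Related Fields} 113 (1999), 473--499.

\bibitem{PX} S. Peng and M. Xu, The smallest $g$-supermartingale and
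reflected BSDE with single and double $L^2$ obstacles, {\em Ann. Inst.
H. Poincar\'e Probab. Statist.} 41 (2005), 605--630.

\bibitem{Pr} P. Protter, {\em Stochastic Integration and Differential
Equations}, 2nd ed., Springer, Berlin, 2004.

\end{thebibliography}

\end{document}
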